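\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\Fair}[1]{\Pi^{\mathcal{F}}_{#1}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\val}{\mathit{val}}
\newcommand{\MP}{\mathit{mp}}
\newcommand{\Rat}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}\ }{\qed\par}

\title{Stochastic Games with Fair Players Are Determined for Unbounded Payoffs and General State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Stochastic Games with Fair Players Are Determined}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study when a zero-sum two-player stochastic game has a value. The standard answer, Martin's theorem, needs a bounded payoff, a countable state space and unrestricted strategies. We remove all three restrictions. Our games are concurrent and are played on an arbitrary measurable space. There are countably many actions, and in each round at least one player has finitely many. Fairness is given by two disjoint measurable sets of plays, one for each player to avoid almost surely. We prove that, for every measurable payoff with values in $[-\infty,\infty]$, the game is determined in measurable fair strategies, provided only that fair strategies exist and that their expected payoffs are defined. It follows that concurrent games are qualitatively determined for all measurable objectives. We also solve finite limiting-average games against a fair minimizer, a problem left open by Castro, D'Argenio, Demasi and Putruele.
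\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic games are a standard model for the synthesis of controllers. One player stands for the system, the other for its environment, and a payoff measures the quality of an execution. The first question about such a game is whether it is \emph{determined}: does the best guarantee of the system coincide with the best guarantee of the environment? If so, the game has a value, and a strategy of one player can certify that a strategy of the other is nearly optimal.

Determinacy is normally obtained from Martin's theorem \cite{Martin98}, in the form given to it by Maitra and Sudderth \cite{MS98}. It says that games with countably many states, finitely many actions and a bounded Borel payoff have a value. Models used in verification often fall outside this statement. Total rewards, running times and exponential utilities are unbounded. Positions, clocks and charge levels range over the reals. Moreover, the environment is commonly assumed to be fair \cite{BK98}, which restricts its strategies.

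So far these difficulties have been handled one class of games at a time. Br\'azdil, Ku\v{c}era and Novotn\'y \cite{BKN12} treat non-negative total rewards in countable turn-based games. Maitra and Sudderth \cite{MS93} treat bounded limsup payoffs on Borel state spaces. Castro et al.~\cite{CDDP22} treat non-negative total rewards against a fair minimizer, in finite turn-based games that stop under fairness. The last paper observes that Martin's theorem is not available for its games, and leaves limiting-average payoffs as further work.

In this paper we prove a single determinacy theorem for general payoffs, state spaces and fairness conditions. Let $X_1$ and $X_2$ be disjoint measurable sets of plays, and call a strategy of Player~$i$ fair if it gives probability $0$ to $X_i$ whatever the opponent does. Writing $\Fair{i}$ for the set of these strategies, we show that
\[
 \sup_{\pi_1\in\Fair{1}}\ \inf_{\pi_2\in\Fair{2}} \E^{\pi_1,\pi_2}[f]
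 \;=\;
 \inf_{\pi_2\in\Fair{2}}\ \sup_{\pi_1\in\Fair{1}} \E^{\pi_1,\pi_2}[f]
\]
for every measurable payoff $f$, as soon as both sets are non-empty and the expectations are defined. The state space is any measurable space, strategies are measurable, and all probabilities are countably additive. To the best of our knowledge, the result is new even without fairness, both for bounded payoffs on uncountable state spaces and for unbounded payoffs on countable ones.

The proof starts from Martin's idea of an auxiliary game of perfect information, in which one player makes promises about the payoff and the other challenges them. We change that game in two ways. First, its positions are sets of histories of positive measure, which both players shrink. This makes the resulting strategies measurable. Second, the promises must stay bounded along every auxiliary play, which replaces a uniform bound on the payoff. A change of measure then deals with payoffs of both signs.

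Altogether, our contributions are: (1) we extend Martin's theorem to arbitrary measurable state spaces and to every measurable payoff whose expectation is defined; (2) we prove that determinacy survives arbitrary measurable fairness conditions, as long as no play is blamed on both players; (3) we derive qualitative determinacy for concurrent games; and (4) we reduce finite limiting-average games with a fair minimizer to ordinary ones in polynomial time.

Section~\ref{sec:example} shows by an example why bounded approximations do not suffice. Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:main} the main theorem. Section~\ref{sec:apps} gives applications and shows that the hypotheses are needed. Sections~\ref{sec:related} and~\ref{sec:concl} cover earlier work and remaining questions. Proofs omitted from the main text are given in full in the Appendix.

\section{Nora vs.\ the Fair Gate (A Motivating Example)}\label{sec:example}

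Nora the rover waits behind a gate. In each round $n=0,1,2,\dots$ the gate either opens or stays shut. If it opens in round $n$, Nora has two options. She can pick up a sample worth $1/2$, or she can drill, in which case she obtains $2^n$ with probability $2^{-n}$ and nothing otherwise. The game then ends. Nora maximizes her expected total reward and the gate minimizes it. The gate is fair if it opens with probability $1$.

Without fairness the value is $0$. Against a fair gate it is $1$, because drilling yields exactly $1$ in expectation whenever the gate opens. One may try to obtain this value from bounded games, by cutting the reward at $K\ge1$ and paying Nora $K$ if the gate never opens. But then the gate opens so late that drilling is worth at most $K2^{-n}\le 1/2$. Hence all these games have value $1/2$. Martin's theorem applies to each of them, and their values do not converge to the value of the fair game.

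Now suppose that Nora and the gate take turns, that each may pass or give way, and that the one who gives way loses. Nora's payoff is $1$ if the gate gives way and $0$ otherwise. Require each player to give way, with probability $1$, against an opponent who always passes. This is ordinary strong fairness, imposed on both players of a finite game. Given a fair strategy of the gate, Nora can pass for a large fixed number of rounds and then give way. This is fair, and wins with probability close to $1$. By symmetry, the two sides of the equation in Section~\ref{sec:intro} are $0$ and $1$. The cause is that the endless play is blamed on both players, and our theorem excludes precisely this.

\section{Preliminaries}\label{sec:prelim}

We write $f^+=\max(f,0)$ and $f^-=\max(-f,0)$, and we set $0\cdot\infty=0$. For a countable set $A$, $\Rat(A)$ is the countable set of probability distributions on $A$ with finite support and rational probabilities.

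A \emph{stochastic game} $\G$ has a measurable space $S$ of states, an initial state $s_0$, and countable sets $A$ and $B$ of actions for Players $1$ and $2$. The sets of \emph{histories} are $H_0=\{s_0\}$ and $H_{n+1}=H_n\times A\times B\times S$, and the set of \emph{plays} is $\Omega=\{s_0\}\times(A\times B\times S)^{\mathbb N}$. They carry the product $\sigma$-algebras. The prefix of a play $\omega$ in $H_n$ is $\omega_n$, and $\mathcal F_n$ is the $\sigma$-algebra that it generates. For $C\subseteq H_n$ let $\Succ(C)=C\times A\times B\times S$.

At a history $h$ the players simultaneously choose actions from non-empty sets $A(h)\subseteq A$ and $B(h)\subseteq B$, \emph{at least one of which is finite}. The set of histories where a given action is available is measurable. The next state is drawn from a probability kernel $\delta(h,a,b)$. The game is \emph{turn-based} if one of $A(h)$, $B(h)$ is always a singleton. The games of \cite{BKN12,CDDP22} are of this kind. An initial distribution can be simulated by a dummy first round.

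A \emph{strategy} $\pi_i$ of Player $i$ measurably assigns to each history a distribution on the actions available to that player. It has \emph{full support} if it gives positive probability to every available action, and it is \emph{deterministic} if it only uses Dirac distributions. By the Ionescu-Tulcea theorem, a pair $\pi=(\pi_1,\pi_2)$ induces a probability measure $\Prob^{\pi}$ on $\Omega$. A \emph{payoff} is a measurable function $f:\Omega\to[-\infty,\infty]$, which Player $1$ maximizes and Player $2$ minimizes. Its expectation $\E^\pi[f]$ is \emph{defined} if $\E^\pi[f^+]$ or $\E^\pi[f^-]$ is finite.

For a measurable $w:H_{n+1}\to[0,\infty]$ and $h\in H_n$ we write
\[ w[h,a,b]=\int_S w(h,a,b,s)\,\delta(h,a,b)(ds), \]
and we extend this linearly to distributions in place of $a$ or $b$.

Fix a pair of full-support strategies, and let $\mu_n$ be the law of $\omega_n$ under it. The terms \emph{null} and \emph{almost every} (a.e.), applied to histories, refer to $\mu_n$. Since there are countably many actions, the law of $\omega_n$ under \emph{any} pair has a density with respect to $\mu_n$. So a null set of histories is almost surely avoided under every pair. Also, if $w=w'$ a.e., then for a.e.\ $h$ we have $w[h,a,b]=w'[h,a,b]$ for all available $a,b$.

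Let $\rho_{\pi_i}(h)$ be the product of the probabilities that $\pi_i$ gives to the actions of Player $i$ along $h$. We use two elementary facts.
\begin{description}
\item[Mixing.] Given countably many strategies $\pi_i^k$ and positive weights $\lambda_k$ with sum $1$, there is a strategy $\pi_i$ with $\rho_{\pi_i}=\sum_k\lambda_k\rho_{\pi_i^k}$. (At $h$, average the $\pi_i^k(h)$ with weights proportional to $\lambda_k\rho_{\pi^k_i}(h)$.) Against any opponent, it induces the corresponding mixture of measures.
\item[Switching.] Suppose that $\pi_i'$ only uses actions in the support of $\pi_i$, and that both strategies agree on a measurable set $C\subseteq H_n$ and on all its extensions. Fix any opponent. On the event $\{\omega_n\in C\}$, the measure induced by $\pi_i'$ is absolutely continuous with respect to that induced by $\pi_i$, with density $\rho_{\pi_i'}(\omega_n)/\rho_{\pi_i}(\omega_n)$.
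\end{description}

Finally, we use \emph{Borel determinacy} \cite{Martin75}, \cite[Theorem~20.5]{Kechris}. Consider an infinite game of perfect information over an arbitrary set of moves, in which a legal move always exists. If the winning set is Borel for the product of the discrete topologies, then one of the two players has a winning strategy.

\section{Fair Strategies and Determinacy}\label{sec:main}

We first fix the notion of fairness.

\begin{definition}
A \emph{fairness specification} is a pair $(X_1,X_2)$ of disjoint measurable sets of plays. A strategy of Player $i$ is \emph{fair} if, against every strategy of the opponent, $X_i$ has probability $0$. The set of these strategies is $\Fair{i}$. A \emph{fair pair} is an element of $\Fair1\times\Fair2$.
\end{definition}

Taking $X_1=X_2=\emptyset$ gives ordinary games. Taking $X_1=\emptyset$, and for $X_2$ the plays that violate strong fairness, gives the setting of \cite{CDDP22}. If the environment must ensure an assumption $\Psi$, and the system must ensure a guarantee $\Phi$ under that assumption, take $X_2=\Omega\setminus\Psi$ and $X_1=\Psi\setminus\Phi$. Note that mixtures of fair strategies are fair.

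\begin{definition}
A game with a fairness specification and a payoff $f$ is \emph{well posed} if $\Fair1$ and $\Fair2$ are non-empty and $\E^\pi[f]$ is defined for every fair pair $\pi$. Its \emph{lower} and \emph{upper values} are
\[
\underline{\val}=\sup_{\pi_1\in\Fair1}\inf_{\pi_2\in\Fair2}\E^{\pi_1,\pi_2}[f],
\qquad
\overline{\val}=\inf_{\pi_2\in\Fair2}\sup_{\pi_1\in\Fair1}\E^{\pi_1,\pi_2}[f].
\]
It is \emph{determined} if they are equal.
\end{definition}

\paragraph{An auxiliary game on sets of histories.}
We set fairness aside for the moment and consider a payoff $g:\Omega\to[0,\infty]$. The first lemma deals with a single round. It allows infinite entries, and it uses only countably many mixed actions, which will take care of measurable selection.

\begin{lemma}\label{lem:round}
Let $A,B$ be non-empty countable sets, one of them finite, and let $M:A\times B\to[0,\infty]$. Then
$\sup_{x\in\Rat(A)}\inf_{b\in B}M(x,b)=\inf_{y\in\Rat(B)}\sup_{a\in A}M(a,y)$.
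\end{lemma}

We denote this number by $\val(M)$. The second lemma says that a submartingale cannot lose mass at infinity if it is bounded along \emph{every} branch. Almost every branch would not be enough, as the double-or-nothing martingale shows.

\begin{lemma}\label{lem:branch}
Let $t_0,t_1,\dots$ be a random branch of a countable tree, starting at the root. Let $m$ label the nodes with numbers in $[0,\infty)$, in such a way that $\E[m(t_{n+1})\mid t_n]\ge m(t_n)$ almost surely. If $m$ is bounded along each infinite branch of the tree, then $\E[\limsup_n m(t_n)]\ge m(t_0)$.
\end{lemma}

Next we encode the payoff by bits. The function $g$ is measurable with respect to a $\sigma$-algebra generated by countably many sets from $\bigcup_n\mathcal F_n$. Padding with $\Omega$, we can list them so that the $n$-th one is in $\mathcal F_n$. By the Doob--Dynkin lemma, there are a measurable map $\chi$ from histories to $\{0,1\}$ and a Borel function $\varphi:\{0,1\}^{\mathbb N}\to[0,\infty]$ such that
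\begin{equation}\label{eq:code}
 g(\omega)=\varphi\bigl(\chi(\omega_0),\chi(\omega_1),\dots\bigr)\qquad\text{for every play }\omega.
\end{equation}

\begin{definition}
For a real $v>0$, the game $\Gamma(g,v)$ is played by \emph{Prover} and \emph{Refuter}. Round $n$ starts with a non-null measurable set $D_n\subseteq H_n$ and a \emph{promise} $v_n>0$. Initially $D_0=H_0$ and $v_0=v$.
\begin{enumerate}
\item Prover chooses a non-null measurable $C\subseteq D_n$, a distribution $x\in\Rat(A)$ that is available at every history of $C$, and a measurable $w:H_{n+1}\to\mathbb Q_{\ge0}$, such that $w[h,x,b]\ge v_n$ for all $h\in C$ and $b\in B(h)$.
\item Refuter chooses a non-null measurable $D_{n+1}\subseteq\Succ(C)$ on which $\chi$ and $w$ are constant and $w>0$. The next promise $v_{n+1}$ is the value of $w$ on $D_{n+1}$.
\end{enumerate}
Prover wins if $\sup_n v_n<\infty$ and $\limsup_n v_n\le\varphi(\chi(D_0),\chi(D_1),\dots)$.
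\end{definition}

Legal moves always exist. Prover can take a constant $w$, and a set $C$ on which some fixed action is available. Refuter can move because $w>0$ on a non-null part of $\Succ(C)$, and $(\chi,w)$ takes countably many values. The promises and the bits depend continuously on the auxiliary play, so the winning set is Borel. Hence one of the two players has a winning strategy.

That strategy need not be measurable in any sense. The point of the next two lemmas is that countably many of its answers already cover almost all histories.

\begin{lemma}\label{lem:prover}
If Prover wins $\Gamma(g,v)$, then for every $\varepsilon\in(0,v]$ there are a strategy $\pi_1$ and a stopping time $T$ such that $g\ge\varepsilon$ on $\{T=\infty\}$, and
$\E^{\pi_1,\pi_2}[g\,\one_{\{T=\infty\}}]\ge v-\varepsilon$ for every strategy $\pi_2$.
\end{lemma}

Here a maximal disjoint family of Prover's answers defines $\pi_1$ and turns her promises into a submartingale, to which Lemma~\ref{lem:branch} applies. The time $T$ is the first at which the promise falls below $\varepsilon$.

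\begin{lemma}\label{lem:refuter}
If Refuter wins $\Gamma(g,v)$, then for every $\varepsilon>0$ there is a strategy $\pi_2$ such that $\E^{\pi_1,\pi_2}[g]\le v+\varepsilon$ for every strategy $\pi_1$.
\end{lemma}

In this case we take the essential infimum of the promises that Refuter is willing to challenge. Prover's right to shrink $D_n$ forces this infimum to have one-round value at most $v_n$ almost everywhere. This yields a non-negative supermartingale. It is almost surely bounded, so Refuter's win must come from the payoff.

\paragraph{Reduction to non-negative payoffs.}
Some actions are used by no fair strategy. The following lemma removes them.

\begin{lemma}\label{lem:prune}
In a well-posed game, the sets of available actions can be reduced so that the game remains well posed, its lower and upper values do not change, and each player has a fair strategy with full support.
\end{lemma}

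By mixing, well-posedness forces one of $\E^\pi[f^+]$ and $\E^\pi[f^-]$ to be bounded uniformly over all fair pairs. That part of $f$ is then dominated by a process which is a supermartingale for all pairs at once. Dividing by this process, in the manner of a Doob transform, gives the next lemma.

\begin{lemma}\label{lem:doob}
Let $\G$ be well posed for $f$, and suppose that each player has a fair strategy with full support. After possibly exchanging the players and negating $f$, there are a game $\G'$ with a fairness specification, a payoff $f'\ge0$ and a constant $c>0$ with the following properties. The games $\G$ and $\G'$ have the same strategies and the same fair strategies, and $\E_{\G}^\pi[f]=c\,(\E_{\G'}^\pi[f']-1)$ for every fair pair $\pi$.
\end{lemma}

\paragraph{Determinacy of well-posed games.}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Every well-posed stochastic game is determined.
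\end{theorem}
\begin{proof}
The inequality $\underline{\val}\le\overline{\val}$ always holds. By Lemmas~\ref{lem:prune} and~\ref{lem:doob}, we may assume that $f\ge0$ and that Player $1$ has a fair strategy $\pi_1^0$ with full support. Since $X_1$ and $X_2$ are disjoint, we can define
\[
g(\omega)=\begin{cases}0&\text{if }\omega\in X_1,\\ \infty&\text{if }\omega\in X_2,\\ f(\omega)&\text{otherwise.}\end{cases}
\]
Under every fair pair, $g=f$ almost surely. Let $0<v<\overline{\val}$. It suffices to show that $\underline{\val}\ge v$.

Suppose that Refuter wins $\Gamma(g,v)$. Apply Lemma~\ref{lem:refuter} with $v+\varepsilon<\overline{\val}$. The resulting $\pi_2$ keeps the expectation of $g$ finite against every $\pi_1$, so it is fair. It also keeps the expectation of $f$ at most $v+\varepsilon$ against every fair $\pi_1$. This contradicts the definition of $\overline{\val}$.

Hence Prover wins. Take $\varepsilon\in(0,v]$, and $\pi_1$ and $T$ as in Lemma~\ref{lem:prover}. Let $\pi_1'$ follow $\pi_1$ before time $T$ and $\pi_1^0$ from then on. The set $X_1$ does not meet $\{T=\infty\}$, because $g\ge\varepsilon$ there. By switching, $X_1\cap\{T=n\}$ has probability $0$ under $\pi_1'$, for every $n$ and every opponent. So $\pi_1'$ is fair. For every fair $\pi_2$,
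\[
\E^{\pi_1',\pi_2}[f]\ \ge\ \E^{\pi_1',\pi_2}[g\,\one_{\{T=\infty\}}]\ =\ \E^{\pi_1,\pi_2}[g\,\one_{\{T=\infty\}}]\ \ge\ v-\varepsilon .
\]
As $\varepsilon$ is arbitrary, $\underline{\val}\ge v$. \qed
\end{proof}

\section{Applications and Limits}\label{sec:apps}

\paragraph{Consequences of the theorem.}
The empty fairness specification gives the announced extension of Martin's theorem.

\begin{corollary}\label{cor:martin}
On any measurable state space, a stochastic game has a value for every payoff whose expectation is defined under all pairs of strategies. In particular, this holds for every payoff that is bounded from below or from above.
\end{corollary}

With $X_1=\emptyset$, Theorem~\ref{thm:main} covers any measurable fairness condition that the environment is able to satisfy. For non-negative total rewards no further hypothesis is needed, so the determinacy in \cite{CDDP22} depends neither on finiteness, nor on turns, nor on stopping. Infinite payoffs also yield a qualitative statement.

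\begin{corollary}\label{cor:qual}
For every measurable set $X$ of plays, either Player $2$ has a strategy under which $X$ has probability $0$ against all strategies, or Player $1$ has a strategy under which $X$ has positive probability against all strategies.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:martin} to $f=\infty\cdot\one_X$. Every expectation is $0$ or $\infty$, hence so is the value, and it is attained by both players. \qed
\end{proof}

\begin{corollary}
Consider a well-posed turn-based game in which either $X_1=X_2=\emptyset$, or $X_1=\emptyset$ and $f\ge0$. The outer supremum in $\underline{\val}$ and the outer infimum in $\overline{\val}$ can be restricted to deterministic strategies.
\end{corollary}
\begin{proof}
If $A$ or $B$ is a singleton, Lemma~\ref{lem:round} holds with Dirac distributions in place of $\Rat(A)$ and $\Rat(B)$. With this change in $\Gamma(g,v)$, Lemmas~\ref{lem:prover} and~\ref{lem:refuter} produce deterministic strategies. In the two stated cases we need neither Lemma~\ref{lem:prune} nor the switch to $\pi_1^0$, and Lemma~\ref{lem:doob} preserves strategies. Finally, Prover wins for every positive $v$ below the value, and Refuter wins for every $v$ above it. \qed
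\end{proof}

\paragraph{Limiting-average payoffs.}
We return to the finite games of \cite{CDDP22}. Each vertex belongs to Player $1$, to Player $2$ or to chance, and carries a reward of any sign. A play is unfair if it visits some vertex of Player $2$ infinitely often and one of its successors only finitely often. These plays form $X_2$, and $X_1=\emptyset$. The payoff $\MP$ is the limit inferior of the average reward.

For $\eta\in(0,1)$, let $\G_\eta$ be the game without fairness in which each choice of Player $2$ is overridden, with probability $\eta$, by a uniformly random successor. Let $\val_\eta$ be its value for $\MP$.

\begin{theorem}\label{thm:mp}
The value for $\MP$ against a fair minimizer is $\lim_{\eta\to0}\val_\eta$. Player $1$ has an optimal memoryless deterministic strategy, and Player $2$ has $\varepsilon$-optimal memoryless fair strategies. For rational data, the value is rational and can be computed in polynomial time from $\val_\eta$, for a single $\eta$ of polynomial bit length.
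\end{theorem}

The sign of the value of an ordinary turn-based stochastic mean-payoff game can be decided in deterministic quasipolynomial time \cite{OpenAI26}. By binary search, the fair value can therefore be computed in quasipolynomial time as well.

\paragraph{The hypotheses are needed.}
The second game of Section~\ref{sec:example} shows that $X_1$ and $X_2$ cannot be allowed to overlap. If both players have infinitely many actions, the one-round game of naming the larger integer has no value.

Undefined expectations cannot be repaired by counting them as a fixed $c\in[-\infty,\infty]$. Suppose that $c<1$. Player $2$ names $n\ge1$, and Player $1$ then chooses between the payoff $0$ and a lottery that pays $1+4^n$ or $1-4^n$ with equal probability. Against a given $\pi_2$, she can take the lottery for finitely many $n$ that carry almost all the probability. So the upper value is at least $1$. Now fix $\pi_1$, which takes the lottery with probability $p_n$. If $\inf_np_n=0$, Player $2$ can hold the expectation arbitrarily close to $0$. Otherwise he names $n$ with probability $2^{-n}$, and the expectation is undefined. So the lower value is at most $\max(c,0)<1$. For $c\ge1$, exchange the players and negate the payoff.

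\section{Related Work}\label{sec:related}

The closest work is Martin's \cite{Martin98}. The game of promises, the use of Borel determinacy, and the idea of taking the infimum of the challenged promises are his. Maitra and Sudderth \cite{MS98} carried his proof over to stochastic games with bounded payoffs. For arbitrary state spaces they work with finitely additive probabilities, where no measurability is asked of strategies. Their theorem for Borel state spaces \cite{MS93} is countably additive, but concerns limsup payoffs. It allows compact action sets under continuity assumptions, which we do not cover.

Three further ingredients of our proof have classical antecedents. Alternately shrinking sets, and extracting maximal disjoint families from a winning strategy, come from the Banach--Mazur game \cite{Oxtoby}. Asking for a bound along every branch resembles the conditions on major and minor functions in the Perron integral \cite{Saks}. The change of measure in Lemma~\ref{lem:doob} is Doob's transform.

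Determinacy for unbounded payoffs was known for particular objectives, such as non-negative total rewards \cite{BKN12,CDDP22} and stochastic shortest paths \cite{PB99}. These papers also describe the form of optimal strategies, about which Theorem~\ref{thm:main} says nothing. Kiefer et al.~\cite{KMSW17} proved Corollary~\ref{cor:qual} for countable turn-based games. Our version allows simultaneous moves and general state spaces.

Almost-sure fairness of schedulers goes back at least to \cite{BK98}. Games with strong transition fairness are solved in \cite{BMMSS23} for Rabin objectives, and in \cite{ANRSS25} for mean-payoff and energy objectives without chance moves. Hausmann et al.~\cite{HPSS24} impose fairness on both players of an $\omega$-regular game, and use a second objective to decide the plays on which both are unfair. Our disjointness condition serves the same purpose.

\section{Concluding remarks}\label{sec:concl}

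We have shown that boundedness of the payoff, countability of the state space and freedom from fairness constraints can all be dropped from Martin's theorem. What remains is that the expectations exist, that one player has finitely many actions in each round, and that no play is blamed on both players. For finite games with limiting-average payoff, we have also shown how to compute the value against a fair minimizer.

Our strategies are constructed for a given initial state or initial distribution. We have not shown that they can be chosen measurably for all initial states at once. Countability of the action sets is used to obtain the reference measures $\mu_n$, and it would be interesting to replace it by compactness and continuity assumptions. Both questions are left open.

\appendix
\section{Proofs}

\begin{proofof}{Lemma~\ref{lem:round}}
The inequality $\le$ is immediate. Let $0<c<c'$, with $c'$ smaller than the right-hand side. We find $x'\in\Rat(A)$ with $M(x',b)\ge c$ for all $b$.

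For every finitely supported distribution $y$ and every $\theta>1$, there is $y'\in\Rat(B)$ with $y'\le\theta y$. Hence no finitely supported $y$ satisfies $M(a,y)\le c'$ for all $a$. If $B$ is finite, the sets $\{y\mid M(a,y)\le c'\}$ are closed in a compact simplex and have empty intersection. So finitely many of them have empty intersection, and we discard the other rows. Thus we may assume in all cases that $A$ is finite.

Let $B'$ be the set of columns with only finite entries. Their convex hull is disjoint from $\{z\in\mathbb R^A\mid z_a\le c'\text{ for all }a\}$. A separating hyperplane gives a distribution $x$ with $M(x,b)\ge c'$ for all $b\in B'$. (If $B'=\emptyset$, take any $x$.) Choose $x'\in\Rat(A)$ with full support and $x'\ge(c/c')x$. Then $M(x',b)\ge c$ for $b\in B'$, and $M(x',b)=\infty$ for $b\notin B'$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:branch}}
Delete the nodes that have probability $0$. Let $L=\limsup_nm(t_n)$, and suppose that $\E[L]<m(t_0)$. The numbers $\ell(t)=\E[L\mid\text{the branch visits }t]$ are finite, and $\ell(t_n)\to L$ almost surely by L\'evy's theorem. The function $d=m-\ell$ satisfies the submartingale inequality, $d(t_0)>0$, and $\limsup_nd(t_n)=0$ almost surely.

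If $d$ is bounded from above on the descendants of a node $t$, then the reverse Fatou lemma gives $d(t)\le\E[\limsup_nd(t_n)\mid\text{the branch visits }t]=0$. So every node $t$ with $d(t)>0$ has a descendant $t'$ with $d(t')>d(t)+1$. Repeating this from the root gives an infinite branch along which $d$ is unbounded. Since $m\ge d$, this is a contradiction.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:prover}}
Fix a winning strategy of Prover. We build a countable tree. A node $t$ of depth $n$ is a finite auxiliary play that follows this strategy and ends with Prover's move $(C_t,x_t,w_t)$ in round $n$. Let $v_t$ be the promise of that round. The root is her first move, and its set is $H_0$.

Given $t$, let $P_t=\{h'\in\Succ(C_t)\mid w_t(h')>0\}$. Every non-null measurable subset of $P_t$ contains a legal move of Refuter. It therefore contains the set $C_{t'}$ of the node $t'$ obtained from that move and Prover's answer. Choose a maximal family of such nodes $t'$ whose sets $C_{t'}$ are pairwise disjoint. The family is countable, because the sets are non-null. By maximality, it covers $P_t$ up to a null set. Its members are the children of $t$.

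The sets of the nodes of a given depth are pairwise disjoint. For $h\in C_t$ put $\pi_1(h)=x_t$ and $m(h)=v_t$. At every other history put $m(h)=0$, and let $\pi_1$ play the first available action. Both maps are measurable, and $m=w_t$ a.e.\ on $\Succ(C_t)$. By the rules of the auxiliary game,
\[ m[h,\pi_1(h),b]\ge m(h)\qquad\text{for a.e.\ }h\text{ and all }b\in B(h). \]
So $m(\omega_n)$ satisfies the submartingale inequality under $(\pi_1,\pi_2)$, for every $\pi_2$.

Let $T$ be the first $n$ with $m(\omega_n)<\varepsilon$. If $T(\omega)=\infty$, the prefixes of $\omega$ lie in the sets along an infinite branch of the tree. That branch is an auxiliary play won by Prover, and it has the same bits as $\omega$. By~\eqref{eq:code},
\begin{equation}\label{eq:prover}
 g(\omega)\ge\limsup_n m(\omega_n)\ge\varepsilon\qquad\text{on }\{T=\infty\}.
\end{equation}

Label each node $t$ with $v_t$. To each node attach, for every rational $r\in[0,\varepsilon)$, a new infinite path with constant label $r$. For $n<T$, let $t_n$ be the node whose set contains $\omega_n$. From time $T$ on, let $t_n$ follow the new path with label $m(\omega_T)$. Then $t_n$ is $\mathcal F_n$-measurable and has label $m(\omega_{\min(n,T)})$, so the labels satisfy the submartingale inequality of Lemma~\ref{lem:branch}. Every infinite branch of the enlarged tree either has an eventually constant label or is an auxiliary play won by Prover. In both cases its labels are bounded. Lemma~\ref{lem:branch} and~\eqref{eq:prover} give
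$v\le\varepsilon+\E^{\pi_1,\pi_2}[g\,\one_{\{T=\infty\}}]$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:refuter}}
Fix a winning strategy of Refuter. A \emph{position} is a finite auxiliary play that follows this strategy and in which Prover is to move. Let $D_q$ and $v_q$ be the current set and promise at a position $q$. The \emph{extensions} of $q$ are the positions obtained from one more move of Prover and Refuter's answer.

For each positive rational $r$, choose countably many extensions of $q$ with promise $r$, such that the union of their sets has the largest possible measure. List all the chosen extensions as $q_1,q_2,\dots$, and put
\[ u_q(h')=\inf\{v_{q_j}\mid h'\in D_{q_j}\},\qquad\text{with }\inf\emptyset=\infty. \]
This function is measurable. By maximality,
\begin{equation}\label{eq:essinf}
 u_q\le v_{q'}\quad\text{a.e.\ on }D_{q'},\qquad\text{for every extension }q'\text{ of }q.
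\end{equation}

\emph{Claim: $\val(u_q[h,\cdot,\cdot])\le v_q$ for a.e.\ $h\in D_q$}, where the matrix is indexed by $A(h)\times B(h)$. Suppose not. Since $\Rat(A)$ is countable, Lemma~\ref{lem:round} gives a single $x$ and a non-null measurable $C\subseteq D_q$ on which $x$ is available and $u_q[h,x,b]>v_q$ for all $b\in B(h)$. Let $u^k(h')$ be the largest multiple of $2^{-k}$ in $[0,k]$ that is either $0$ or strictly smaller than $u_q(h')$. Then $u^k\uparrow u_q$. By monotone convergence, for $h\in C$ and $b\in B(h)$ there is a least $k=k(h,b)$ with $u^k[h,x,b]\ge v_q$. Put $w(h,a,b,s)=u^{k(h,b)}(h,a,b,s)$ for these $h,b$, and $w=0$ elsewhere. Then $(C,x,w)$ is a legal move. Refuter's answer is an extension $q'$ with $0<v_{q'}=w<u_q$ on the non-null set $D_{q'}$. This contradicts~\eqref{eq:essinf} and proves the claim.

Let $\varepsilon_n=2^{-n}\varepsilon/4$. We assign positions $q(h)$ to histories in such a way that $h\in D_{q(h)}$. The history $s_0$ gets the initial position. Suppose that $h\in H_n$ has position $q$, and let $h'\in\Succ(\{h\})$. If $u_q(h')<\infty$, then $q(h')$ is the first $q_j$ with $h'\in D_{q_j}$ and $v_{q_j}\le u_q(h')+\varepsilon_n$. Otherwise $h'$ and its extensions get no position. Only countably many positions are used, and the assignment is measurable. Put $U(h)=v_{q(h)}$, and $U(h)=\infty$ if $h$ has no position.

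If $h\in H_n$ has position $q$, let $\pi_2(h)$ be the first available $y\in\Rat(B)$ with
\[ u_q[h,a,y]\le v_q+\varepsilon_n\qquad\text{for all }a\in A(h). \]
By the claim and Lemma~\ref{lem:round}, such a $y$ exists for a.e.\ such $h$. In all remaining cases $\pi_2$ plays the first available action. This strategy is measurable, and $U[h,a,\pi_2(h)]\le U(h)+2\varepsilon_n$ for a.e.\ $h\in H_n$ and all $a\in A(h)$.

Hence, for every $\pi_1$, the process $U(\omega_n)+4\varepsilon_n$ is a non-negative supermartingale that starts at $v+\varepsilon$. Almost surely it is finite at all times and converges to a finite limit $U_\infty$, and $\E^{\pi_1,\pi_2}[U_\infty]\le v+\varepsilon$. For such an $\omega$, the positions $q(\omega_n)$ form an auxiliary play that is won by Refuter, has bounded promises, and has the same bits as $\omega$. So $g(\omega)<U_\infty(\omega)$ by~\eqref{eq:code}, and the lemma follows.
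\end{proofof}

\begin{proofof}{Lemma~\ref{lem:prune}}
For a strategy $\pi_i$, a time $n$ and an action $e$ of Player $i$, let
\[ K_{n,e}(\pi_i)=\{h\in H_n\mid\rho_{\pi_i}(h)\cdot\pi_i(h)(e)>0\}. \]
For each of the countably many pairs $(n,e)$, choose countably many fair strategies for which the union of these sets has the largest possible measure. Let $\pi_i^0$ be a mixture of all of them. It is fair, and for every fair $\pi_i$ we have $K_{n,e}(\pi_i)\subseteq K_{n,e}(\pi_i^0)$ up to a null set.

Let $\G^0$ be the game in which Player $i$ may only use, at $h$, the actions in the support of $\pi_i^0(h)$. We call the other actions \emph{removed}. In $\G^0$, the strategy $\pi_i^0$ is fair and has full support.

Let $\pi_i$ be fair in $\G$. By the inclusion above, it almost surely plays no removed action, against any opponent. Replace $\pi_i(h)$ by $\pi_i^0(h)$ at the histories where it would do so with positive probability. This changes no induced measure, and it gives a fair strategy of $\G^0$.

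Conversely, let $\pi_i$ be fair in $\G^0$. Let $\pi_i'$ follow $\pi_i$ until the opponent plays a removed action, and follow $\pi_i^0$ afterwards. Fix an opposing strategy in $\G$. By switching, the part of $X_i$ on which a removed action is played has probability $0$. Now modify the opposing strategy so that it plays the first permitted action in place of every removed one. On the plays without removed actions, the original measure is bounded from above by the measure induced by $\pi_i$ and this modified strategy of $\G^0$. So the rest of $X_i$ has probability $0$ too, and $\pi_i'$ is fair in $\G$.

Both translations preserve the induced measure against every fair opponent. Hence well-posedness and both values are preserved.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:doob}}
Suppose that both $\E^\pi[f^+]$ and $\E^\pi[f^-]$ are unbounded over fair pairs. Choose fair pairs $\pi^k$, $k\ge1$, with $\E^{\pi^k}[f^+]\ge8^k$ for even $k$ and $\E^{\pi^k}[f^-]\ge8^k$ for odd $k$. Let each player mix with weights $2^{-k}$. The resulting fair pair $\pi$ satisfies $\Prob^\pi\ge4^{-k}\Prob^{\pi^k}$ for all $k$. So $\E^\pi[f]$ is undefined, a contradiction. Exchanging the players and negating $f$ if necessary, we assume that $\E^\pi[f^-]$ is bounded over fair pairs.

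\emph{A common supermartingale.} Let $\mathcal P$ be the set of fair pairs of full-support strategies. For $\pi\in\mathcal P$, let $e^\pi(h)$ be the expectation of $f^-$ when play continues from $h$ according to $\pi$. On each $H_n$ define
\[ W=1+\operatorname*{ess\,sup}_{\pi\in\mathcal P}e^\pi, \]
taking as version the pointwise supremum over a suitable countable subfamily. Then $c=W(s_0)$ is finite. We claim that
\begin{equation}\label{eq:super}
 W[h,a,b]\le W(h)\qquad\text{for a.e.\ }h\text{ and all available }a,b.
\end{equation}
Fix $n,a,b$ and $\eta>0$. Let $\pi^1,\pi^2,\dots$ be the countable subfamily used on $H_{n+1}$, and let $e_k=\max_{j\le k}e^{\pi^j}$. Consider a pair of full-support strategies that, at time $n$, play $a$ and $b$ with probability at least $1-\eta$ each, where these are available. From $h'\in H_{n+1}$ on, they follow the first $\pi^j$ that attains $e_k(h')$. By switching, this pair is in $\mathcal P$. Hence $W(h)-1\ge(1-\eta)^2e_k[h,a,b]$ for a.e.\ $h\in H_n$ where $a,b$ are available. Letting $k\to\infty$ and $\eta\to0$ proves~\eqref{eq:super}.

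By~\eqref{eq:super}, $W$ is finite a.e., and under every pair $W(\omega_n)$ is a non-negative supermartingale. Let $R$ be the set of plays on which $W(\omega_n)$ is always finite and has a finite limit $W_\infty\ge1$. Then $\Prob^\pi(R)=1$ for all $\pi$. For $\pi\in\mathcal P$, L\'evy's theorem gives $e^\pi(\omega_n)\to f^-$, so
\begin{equation}\label{eq:dom}
 f^-\le W_\infty\qquad\Prob^\pi\text{-almost surely.}
\end{equation}
The same holds for every fair pair. Indeed, mixing each of its strategies with a full-support fair one gives a member of $\mathcal P$ whose measure dominates a multiple of the original measure.

\emph{The new game.} Add an absorbing state $\bot$, after which each player has a single action. At a history $h$ without $\bot$ keep the available actions. If $W[h,a,b]\le W(h)<\infty$, let the next state have distribution
\[ \frac{W(h,a,b,s)}{W(h)}\,\delta(h,a,b)(ds) \]
on $S$, with the remaining mass going to $\bot$. Otherwise let all the mass go to $\bot$. This is $\G'$, and its strategies are those of $\G$.

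Fix any pair $\pi$, with measures $P$ in $\G$ and $Q$ in $\G'$. By induction on $n$, on the $\bot$-free histories of length $n$ the measure $Q$ has density $W/c$ with respect to $P$. Let $R_K$ be the set of $\bot$-free plays with $\sup_nW(\omega_n)\le K$. It is the decreasing intersection of the events that impose these conditions up to time $n$. So, for $Y\in\bigcup_n\mathcal F_n$, bounded convergence gives
\[ Q(Y\cap R_K)=\frac1c\int_{Y\cap R_K}W_\infty\,dP. \]
Both sides are finite measures in $Y$, so they agree on all measurable sets. Since $R\subseteq\bigcup_KR_K$, we obtain
\begin{equation}\label{eq:change}
 Q(Y)=\frac1c\int_YW_\infty\,dP\qquad\text{for all measurable }Y\subseteq R.
\end{equation}

Give $\G'$ the fairness specification $(X_1\cap R,X_2\cap R)$. By~\eqref{eq:change}, $Q(X_i\cap R)=0$ if and only if $P(X_i)=0$. So the fair strategies are the same in both games. Finally, put $f'=1+\max(f/W_\infty,-1)$ on $R$, and $f'=1$ on all other plays of $\G'$. Then $f'\ge0$. For a fair pair, \eqref{eq:dom} and~\eqref{eq:change} give $\E^\pi_{\G'}[f']-1=\E^\pi_\G[f]/c$.
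\end{proofof}

\begin{proofof}{Theorem~\ref{thm:mp}}
The game $\G_\eta$ is a finite game of perfect information. So both players have memoryless deterministic strategies that are optimal from every vertex \cite{LL69}. Such a strategy of Player $2$, combined with the random overriding, is a memoryless strategy of $\G$ with full support, and is therefore fair. It follows that $\overline{\val}\le\val_\eta$ for every $\eta$.

Take any sequence $\eta_k\to0$. Passing to a subsequence, one memoryless deterministic $\pi_1$ is optimal in all the games $\G_{\eta_k}$. Fixing $\pi_1$ in $\G$ leaves a finite Markov decision process. Each bottom strongly connected component $C$ of its graph is a communicating process. We use the following standard facts about these \cite[Chapters~8--9]{Puterman}. The least expected average reward $m(C)$ does not depend on the starting vertex in $C$. Under every strategy, $\MP\ge m(C)$ almost surely on the plays that reach $C$. For each $\varepsilon>0$ there is $L$ such that, from every vertex of every such $C$, some strategy achieves an expected average of at most $m(C)+\varepsilon$ over $L$ steps.

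Let $\pi_2$ be fair. Under $(\pi_1,\pi_2)$, the set of vertices visited infinitely often is almost surely strongly connected and closed under all edges of the process. So it is a bottom component. If $p_C$ is the probability of reaching $C$, then
\[ \E^{\pi_1,\pi_2}[\MP]\ge\sum_Cp_C\,m(C). \]
Choose $N$ such that a bottom component is reached within $N$ steps with probability at least $1-\varepsilon$. In $\G_{\eta_k}$, let Player $2$ imitate $\pi_2$ for $N$ steps, and then repeat the $L$-step strategies if he is in a bottom component. Overriding cannot leave such a component. It occurs in the first $N$ steps with probability at most $N\eta_k$, and in a given block with probability at most $L\eta_k$. If $r$ bounds the absolute values of the rewards, Fatou's lemma gives
\[ \val_{\eta_k}\le\sum_Cp_C\,m(C)+\varepsilon+2r\bigl(\varepsilon+(N+L)\eta_k\bigr). \]
Let $k\to\infty$ and then $\varepsilon\to0$. We obtain
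$\limsup_k\val_{\eta_k}\le\inf_{\pi_2\in\Fair2}\E^{\pi_1,\pi_2}[\MP]\le\overline{\val}$.
Together with the first paragraph, this proves the limit formula and the statements about strategies.

Now let the data be rational. For a pair of memoryless deterministic strategies, the graph of the induced Markov chain in $\G_\eta$ does not depend on $\eta\in(0,1)$. By Cramer's rule, its expected average reward is a quotient of polynomials in $\eta$, of polynomial degree and with integer coefficients of polynomial bit length. By Cauchy's bound on roots, the order among all these functions is constant on an interval $(0,2^{-p})$, where $p$ is polynomial in the input size. So $\val_\eta$ coincides with one of them on that interval. Enlarging $p$, its limit at $0$ is a rational with denominator at most $2^p$, and it differs from $\val_\eta$ by at most $2^p\eta$ on the interval. For $\eta=2^{-3p-2}$, continued fractions recover the limit from $\val_\eta$ in polynomial time.
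\end{proofof}

\end{document}
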